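# A decidable characterization of local problems on rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally checkable labeling (LCL) problem asks the nodes of a network to choose labels that satisfy constraints of bounded radius. We show that the deterministic distributed complexity of any LCL problem on rooted trees of bounded degree, with or without inputs, can be computed from its description. Deciding whether $O(1)$ rounds suffice, or whether $O(\log^* n)$ rounds suffice, is NEXPTIME-complete. For regular rooted trees without inputs, both questions are NP-complete.

## 1. Introduction

A long-standing aim of distributed graph algorithms is to read the complexity of a problem off its description. The usual setting is that of the LCL problems of Naor and Stockmeyer [NS95]. They include colorings, maximal independent sets and maximal matchings on graphs of bounded degree. The complexity of a problem is the radius that each node must inspect before choosing its label.

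On trees, the deterministic complexity of a solvable problem is $O(1)$, $\Theta(\log^* n)$, $\Theta(\log n)$ or $\Theta(n^{1/j})$ for an integer $j\geq1$ [GRB22]. One can decide whether it is $O(\log n)$, and compute $j$ if it is not [CP19, Cha20]. In contrast, constant-time solvability on unrooted trees was recently shown to be undecidable [Und26].

Our subject is *rooted* trees, where every node knows its parent. Two special cases were known to be decidable: paths with inputs [BBC+19], and regular rooted trees without inputs [BBC+23]. In the second case the higher classes are recognized in polynomial time [BBC+22], but the known tests for $O(1)$ and $O(\log^* n)$ take exponential time. Chang, Studený and Suomela [CSS21, Section 8] ask whether the complexity of all LCL problems on rooted trees is decidable, and whether the regular case is decidable in polynomial time. We answer the first question positively. We answer the second negatively, unless P = NP.

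On paths, one isolates short stretches that are far from each other, labels them independently and fills in the gaps. On a branching tree, a set of nodes that cuts every branch contains nodes that are close together. What these nodes see overlaps, and with inputs they have arbitrarily much to see. The difficulty is to bound how much of it is useful.

Place and Segoufin [PS11] met the same difficulty for locally testable tree languages. They first extracted necessary closure conditions, which they called tameness, and then used these conditions to bound the size of the relevant neighborhoods. We carry this plan over from testing a tree to labeling it. An algorithm of unknown radius yields a family of sets of labels with a few closure properties. The radius at which these properties hold can be bounded, and from them we rebuild an algorithm. As in [PS11], repeated contexts need a condition of their own. Our conditions differ from those of [PS11], and they turn out to be sufficient as well.

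**Other related work.** The best lower bounds we know of for classifying problems with inputs are PSPACE-hardness on paths [BBC+19] and EXPTIME-hardness on unrooted trees [Cha20]. Several of our tools are borrowed.

- We normalize identifiers as in [NS95, CKP19].
- Collecting the outputs that are possible over all unseen surroundings is the idea behind round elimination [Bra19].
- Our anticipation condition is akin to bounded lookahead in delay games [HKT12].
- Our merging condition extends the certificates of [BBC+23]. We check it two states at a time, as is done for synchronizing automata [Cer64].
- We treat periodic words with a form of Krieger's marker lemma [Kri82]. Periodic inputs play a similar role on paths in [BBC+19], and for sections of block maps in [ST15].

**Organization of the paper.** Section 2 fixes notation and states the main result. Section 3 derives the necessary conditions and bounds their radius. Section 4 turns them into distributed algorithms, which gives the decision procedure. Section 5 treats regular trees, and Section 6 proves NEXPTIME-hardness.

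## 2. Notations and preliminaries

**Trees.** Let $\Sigma$ be a finite ranked alphabet, with at least one letter of rank $0$ and one of positive rank. Let $\Delta$ be the largest rank. Trees are finite and rooted, and a node whose letter has rank $d$ has $d$ ordered children. The root has depth $0$, and $t|_x$ is the subtree of $t$ at $x$. A *vertical path* is a sequence of nodes, each a child of the previous one.

**Problems.** A *problem* is a tree automaton $\Pi=(\Sigma,Q,\delta,F)$. The set $\delta$ consists of transitions $(q,a,q_1,\dots,q_d)$, where $a$ has rank $d$. A *run* assigns states to the nodes so that every node forms a transition with its children. A *solution* is a run whose root state is in $F$. Throughout, $m=|Q|$. Complexity bounds refer to this presentation, with ranks written in unary.

Every LCL problem on rooted trees of bounded degree can be put in this form. Suppose it is given by a list of allowed labeled balls of radius $\rho\geq1$. The letter of a node records its inputs and its number of children. A state is an allowed ball, with children ordered. A transition checks the letter of the center, and checks that the balls of a node and of its $i$-th child fit together. The set $F$ consists of the balls whose center has no parent. By induction on distance, every state of a solution describes the true ball around its node. Hence the two problems reduce to each other in $O(\rho)$ rounds. Ordering the children is harmless, since identifiers provide an order.

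**Algorithms.** We use the deterministic LOCAL model. The nodes of an $n$-node tree know $n$ and have distinct identifiers in $\{1,\dots,n^c\}$, for a fixed $c\geq1$. The *$r$-view* of $x$ is the subgraph induced by the nodes at distance at most $r$ from $x$, centered at $x$. It shows letters, identifiers, and for each edge its direction and the position of the child.

A $T(n)$-round algorithm maps $n$ and a $T(n)$-view to a state. It solves $\Pi$ if it produces a solution on every tree. In asymptotic statements, $n$ ranges over the sizes of trees.

**Terms and types.** Let $\mathcal S$ be a family of subsets of $Q$. A *term over $\mathcal S$* is a tree in which a leaf may also be a *port*, or a *constant* $S\in\mathcal S$.

Let $\tau$ be a term and let $\bar S$ assign a set of states to each port. We write $\tau(\bar S)$ for the set of root states of those runs on $\tau$ in which every constant and every port receives an element of its set. We write $\tau(\bar p)$ when the port sets are singletons. A letter $a$ is identified with the term whose root is $a$ and whose children are ports.

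A *context* is a term with exactly one port, which is not the root. Contexts compose, and $C^j$ is the composition of $j$ copies of $C$.

A *$k$-pattern* is a term of depth at most $k$ whose ports, if any, are all at depth $k$. The *$k$-type* of a node $x$ is the $k$-pattern obtained from the subtree at $x$ by replacing the subtrees at distance $k$ by ports.

**The problem.** We want to recognize the two lowest complexity classes.

**Theorem 2.1.** *It is decidable whether a problem is solvable in $O(1)$ rounds, and whether it is solvable in $O(\log^* n)$ rounds. Both questions are NEXPTIME-complete, already for $\Delta=1$. For fixed $\Delta$, a problem solvable in $O(1)$ rounds is solvable in $2^{O(m^2)}$ rounds.*

Combined with the known results on the higher classes, this gives the following.

**Corollary 2.2.** *Given an LCL problem on rooted trees of bounded degree, one can decide whether it is solvable and, if so, compute its asymptotic deterministic complexity.*

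The upper bounds are proved in three steps. We show that a fast algorithm gives a family $\mathcal S$ satisfying certain conditions at some radius. We then show that these conditions also hold at a radius that depends only on $m$. Finally we build a fast algorithm from any such family.

## 3. Necessary conditions

**Tame families.** One should think of a member of $\mathcal S$ as a set of states that is large enough: a subtree that lets its root take any of these states can be fitted into any surroundings. Below, $\bar S$ always ranges over tuples of members of $\mathcal S$. For a pattern $\tau$, put

$$\operatorname{core}(\tau)=\bigcap_{\bar S}\tau(\bar S),\qquad E(\tau,\bar S)=\bigcup_{\bar p\in\bar S}\tau(\bar p)\times\tau(\bar p),$$

where $\bar p\in\bar S$ is meant componentwise. Thus $E(\tau,\bar S)$ consists of the pairs of root states of two runs that agree on the ports.

Let $k\geq1$. A family $\mathcal S$, closed under taking supersets, is *$k$-tame* if it has the following properties.

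- **Closure.** Every member of $\mathcal S$ meets $F$, and $a(\bar S)\in\mathcal S$ for every letter $a$ and every $\bar S$.
- **Anticipation.** $\operatorname{core}(\tau)\in\mathcal S$ for every $k$-pattern $\tau$ over $\mathcal S$.
- **Merging.** For every $k$-pattern $\tau$ over $\mathcal S$ and every $\bar S$, there is $S\in\mathcal S$ with $S\times S\subseteq E(\tau,\bar S)$.

The family is *tame* if it is $k$-tame for some $k$. Closure implies that $\mathcal S$ is nonempty and that $\tau(\bar S)\in\mathcal S$ for every term $\tau$.

The family *stutters* if for every context $C$ over $\mathcal S$ there is a state $p$ such that

$$p\in C(p),\qquad C^m(p)\in\mathcal S,\qquad p\in C^m(S)\ \text{ for all }S\in\mathcal S.$$

Consider the graph on $Q$ with an edge $q\to q'$ when $q\in C(q')$. Then $C^j(X)$ is the set of states that have a walk of length $j$ to $X$. If $p$ carries a loop, a walk starting or ending at $p$ can be shortened to a path and then padded to length $m$. So, when $p\in C(p)$, we have for all $j$:

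$$C^j(p)\subseteq C^m(p),\qquad\text{and}\qquad p\in C^j(S)\ \Rightarrow\ p\in C^m(S).\tag{1}$$

Three problems on paths illustrate the conditions. If all nodes must copy a bit written at the leaf, closure puts $\{0\}$ and $\{1\}$ in $\mathcal S$, and anticipation fails. For 2-coloring, the family $\{Q\}$ satisfies closure and anticipation but not merging. For 3-coloring, the family $\{Q\}$ is tame but does not stutter.

**Proposition 3.1.** *If $\Pi$ has no tame family, then every algorithm for $\Pi$ takes $\Omega(\log n)$ rounds. If $\Pi$ is solvable in $O(1)$ rounds, then it has a tame family that stutters.*

We first put algorithms in a form that applies to trees of every size. Given $r$ and $n$, a naming of the nodes by elements of $\{1,\dots,n\}$ is *proper* if distinct nodes at distance at most $r$ have distinct names. An *$(r,n)$-rule* maps named $r$-views to states and produces a solution on every properly named tree. An *anonymous $r$-rule* does so on every tree, without names. Put $B=(\Delta+2)^{2r+1}$, which bounds the size of a ball of radius $2r+1$.

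**Lemma 3.2.** *If $\Pi$ has an algorithm whose running time is not $\Omega(\log n)$, then it has an $(r,n)$-rule with $r\geq1$ and $n\geq(2^m+1)B$. If it has a constant-time algorithm, then it has an anonymous rule.*

*Proof.* Choose a large tree size $n$ for which the running time $T$ is a sufficiently small fraction of $\log n$. Put $r=4T+5$. The required inequality then holds.

In a tree of depth at most $2T+2$, every node sees the whole tree and knows that it does. There the rule outputs a fixed solution. In all other cases it simulates the algorithm, telling it that there are $n$ nodes.

Let $x$ be a node of a properly named tree of depth greater than $2T+2$. The states of $x$ and of its children depend only on the ball of radius $T+1$ around $x$, whose names are distinct. Complete this ball to a tree $t'$ by adding a leaf for each missing child. Either the top node of the ball is at distance $T+1$ from $x$, or the ball contains the root and some leaf has been added. We can therefore enlarge $t'$, above its root or at that leaf, without changing the $T$-views of $x$ and its children.

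Inserting a letter of rank $d$, together with the necessary leaves, adds $d$ nodes. All tree sizes are congruent to $1$ modulo the greatest common divisor of the ranks. So $n-|t'|$ is a large multiple of this divisor, and hence a sum of ranks. Thus $t'$ extends to a tree with exactly $n$ nodes and distinct identifiers. The algorithm is correct on that tree, so the constraints at $x$ hold.

If the running time is bounded, we can keep $r$ fixed and take $n$ arbitrarily large. Color each $B$-element set $J$ of names by the following function on unnamed views: name the view in preorder with the smallest elements of $J$, and apply the rule. By Ramsey's theorem there is a set $H$ of $2B$ names whose $B$-element subsets all have the same color $A$.

Given a node $x$ of any tree, name its ball of radius $r+1$ increasingly in preorder from the lower half of $H$. Extend this greedily to a proper naming. At $x$ and its children, the rule agrees with $A$. Hence $A$ is an anonymous rule. ∎

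*Proof of Proposition 3.1.* Take an $(r,n)$-rule from Lemma 3.2. We construct a tame family.

For a properly named tree $t$, let $\operatorname{out}(t)$ be the set of states that the rule gives to the root of $t$, over all occurrences of $t$ as a subtree of a properly named tree. The *crown* of $t$ is its named part of depth at most $r$. We have:

1. The set $\operatorname{out}(t)$ meets $F$, since $t$ is a subtree of itself.
2. The set $\operatorname{out}(t)$ depends only on the crown. Indeed, the crown determines which surroundings are proper, and in each of them the view of the root of $t$.
3. The state of a node of depth at least $r$ in $t$ does not depend on the surroundings.

For a set $I$ of names, let $\mathcal S(I)$ consist of the supersets of the sets $\operatorname{out}(t)$, where the crown of $t$ avoids $I$. Start with $I=\emptyset$. As long as adding at most $B$ names to $I$ can make $\mathcal S(I)$ smaller, add such names. This stops after at most $2^m$ steps. At the end $|I|\leq2^mB$, and $\mathcal S=\mathcal S(I)$ is unchanged when $B$ more names are forbidden.

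Let $\tau$ be a term over $\mathcal S$ of depth at most $r+1$, and let $\bar S$ be given. We build a named tree $t$, called a *realization* of $(\tau,\bar S)$. First give the letter nodes of $\tau$ distinct names outside $I$. Then treat the constants one by one, and after them the ports. Replace each by a properly named tree $t'$ such that:

- $\operatorname{out}(t')$ is contained in the set attached to that constant or port;
- the crown of $t'$ avoids $I$, the names of the letter nodes, and the names in the earlier crowns.

This is possible because the letter nodes and the crowns lie at depth at most $2r+1$, and so use at most $B$ names.

The tree $t$ is properly named. Indeed, if two nodes at distance at most $r$ are not in the same substituted tree, then each is a letter node or lies in a crown. Moreover the crown of $t$ avoids $I$. Therefore

$$\operatorname{out}(t)\in\mathcal S\qquad\text{and}\qquad\operatorname{out}(t)\subseteq\tau(\bar S).$$

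Taking $\tau$ to be a letter and using fact 1 gives closure.

Now let $\tau$ be an $(r+1)$-pattern. The crown of $t$ is fixed before the ports are treated, so we can take it to be the same for all $\bar S$. By fact 2, $\operatorname{out}(t)\subseteq\operatorname{core}(\tau)$, which gives anticipation. By fact 3, the nodes in the positions of the ports receive one tuple $\bar p\in\bar S$, whatever the surroundings. So $\operatorname{out}(t)\subseteq\tau(\bar p)$, which gives merging. Thus $\mathcal S$ is $(r+1)$-tame.

For the second statement, take an anonymous $r$-rule, and let $\mathcal S$ consist of the supersets of all sets $\operatorname{out}(t)$. The same argument, without names, shows that $\mathcal S$ is tame. For each $S\in\mathcal S$ fix a tree $t_S$ with $\operatorname{out}(t_S)\subseteq S$.

Let $C$ be a context, and obtain $\hat C$ from it by replacing each constant $S$ by $t_S$. A node with at least $r$ consecutive copies of $\hat C$ above it and at least $r+1$ below it always has the same view. Let $p$ be its state. Then:

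- two successive such nodes occur in $\hat C^{2r+2}t_S$, so $p\in C(p)$;
- $\operatorname{out}(\hat C^{2r+1}t_S)\subseteq C^r(p)$, so $C^r(p)\in\mathcal S$;
- $p\in\operatorname{out}(\hat C^{r+1}t_S)\subseteq C^{r+1}(S)$ for every $S\in\mathcal S$.

By (1), the family stutters. ∎

The radius in this proof comes from the unknown algorithm. We now replace it by one that depends only on $m$.

**Proposition 3.3.** *A tame family is $k$-tame for every $k\geq\kappa$, where $\kappa=2^{m^2}$. Given $\Pi$ and $\mathcal S$, one can test whether $\mathcal S$ is tame, and whether a tame $\mathcal S$ stutters, in time exponential in the size of $\Pi$.*

*Proof.* Closure is tested directly, so assume that it holds. We use the fact that a $(j+1)$-pattern is either a constant or a letter applied to $j$-patterns.

Let $X_j$ be the set of tuples $(\tau(\bar S^1),\dots,\tau(\bar S^m))$, where $\tau$ is a $j$-pattern. Then $X_0=\mathcal S^m$. The set $X_{j+1}$ consists of the tuples $(S,\dots,S)$ with $S\in\mathcal S$, and of the results of applying a letter componentwise to members of $X_j$. This is a monotone operation, and $X_1\subseteq X_0$ by closure. So the sequence decreases, and it is constant from $j=\kappa$ on.

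The core of $\tau$ is the intersection of at most $m$ sets $\tau(\bar S)$, one for each missing state. Hence anticipation holds at radius $j$ exactly when the components of every tuple of $X_j$ have their intersection in $\mathcal S$.

For relations $E_i\subseteq Q^2$, let $a^{(2)}(E_1,\dots,E_d)$ be the set of pairs $(q,q')$ for which there are transitions $(q,a,\bar q)$ and $(q',a,\bar q')$ with $(q_i,q_i')\in E_i$ for all $i$. Let $Y_j$ consist of the supersets of the relations $E(\tau,\bar S)$, where $\tau$ is a $j$-pattern.

Then $Y_0$ consists of the relations that contain the diagonal of some member of $\mathcal S$. The set $Y_{j+1}$ consists of the supersets of the squares $S\times S$ with $S\in\mathcal S$, and of the relations $a^{(2)}(\bar E)$ with all $E_i\in Y_j$. Since $E(\tau,\bar S)$ contains the diagonal of $\tau(\bar S)$, we have $Y_1\subseteq Y_0$. This sequence also decreases and is constant from $j=\kappa$ on. Merging holds at radius $j$ exactly when every member of $Y_j$ contains the square of a member of $\mathcal S$.

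This proves the first statement. Both sequences can be computed in time $|\Pi|^{O(1)}2^{O(m^2\Delta)}$.

Finally, the stutter condition for $C$ depends only on the relation $\{(q,q'):q\in C(q')\}$. By closure, subterms without ports can be replaced by constants. So these relations form the semigroup generated by the relations of the contexts of depth one. It has at most $2^{m^2}$ elements, and we check each of them. ∎

## 4. Deciding locality

We now prove the converse of Proposition 3.1.

**Proposition 4.1.** *If $\Pi$ has a tame family, then it is solvable in $O(\log^* n)$ rounds. If it has a tame family that stutters, then it is solvable in a constant number of rounds, which is $2^{O(m^2)}$ for fixed $\Delta$.*

*Proof of the upper bounds of Theorem 2.1, using Proposition 4.1.* By Propositions 3.1 and 4.1, $\Pi$ is solvable in $O(\log^* n)$ rounds exactly when it has a tame family. It is solvable in $O(1)$ rounds exactly when it has a tame family that stutters. A family is described by $2^m$ bits. We guess it and apply Proposition 3.3. ∎

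Fix a tame family $\mathcal S$, and put $h=m\kappa$ and $k=h+\kappa$. Our algorithms begin by *freezing* some nodes, that is, by fixing their states. Given the frozen nodes of a tree $t$, let $\operatorname{val}(x)$ be the set of states of $x$ in the runs on $t|_x$ that respect the frozen states.

The proof uses three lemmas. The first says what freezing must achieve, the second which states to use, and the third where to put them.

**Lemma 4.2.** *Suppose that the frozen states are computed in $T$ rounds, that the value of the root is in $\mathcal S$, and that every vertical path with $\ell$ nodes contains a frozen node. Then a solution can be computed in $T+O(\ell)$ rounds.*

*Proof.* The value of the root meets $F$, so some solution respects the frozen states. If $x$ is the root or is frozen, its *cell* consists of $x$ and its descendants down to the next frozen nodes, inclusive. Cells have depth at most $\ell$, and they overlap only in frozen nodes.

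Each cell chooses the first labeling that respects the frozen states and satisfies the constraints at its top node and at its unfrozen nodes. Such a labeling exists, by restricting the solution above. Every constraint belongs to a cell, so these labelings together form a solution. ∎

**Lemma 4.3.** *For every $k$-pattern $\tau$ over $\mathcal S$, one can choose states $p_z$, for the nodes $z$ of depth $h$, such that:*

1. *$p_z\in\operatorname{core}(\tau|_z)$ for every $z$;*
2. *the set $U(\tau)=\tau'(\bar p)$ is in $\mathcal S$, where $\tau'$ is the $h$-type of the root of $\tau$.*

*Proof.* We attach a set $S_z\in\mathcal S$ to each node whose depth is one of $0,\kappa,\dots,m\kappa$, from the bottom up. At depth $h$, let $S_z=\operatorname{core}(\tau|_z)$. This is in $\mathcal S$ by anticipation. At a smaller depth, let $S_z$ be given by merging, applied to the $\kappa$-type of $z$ and to the sets already attached to its ports.

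We prove the following by downward induction on $j$. If $z$ has depth $j\kappa$ and $\emptyset\neq P\subseteq S_z$ has at most $m-j+1$ elements, then there is one choice of states $p_y\in S_y$, for the descendants $y$ of $z$ at depth $h$, that is reached by a run from each state of $P$.

For $j=m$ the set $P$ is a singleton, and there is nothing to prove. Let $j<m$. For each $q\in P$, choose a run from $q$ on the $\kappa$-type of $z$, with port states in the attached sets. If $|P|\geq2$, merging lets us make two of these runs agree on all ports. Each port then receives at most $\max(1,|P|-1)\leq m-j$ different states, and the induction hypothesis applies to it.

At the root $z$, take $P=S_z$. This gives $U(\tau)\supseteq S_z$. ∎

We fix such a choice for each pattern. To *place a barrier* at a node $x$ of $k$-type $\tau$ is to freeze the nodes at distance $h$ below $x$ with the states $p_z$. Lemma 4.3 gives the following property.

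> **(B)** If nothing else is frozen at distance less than $k$ below $x$, and all nodes at distance $k$ below $x$ have their values in $\mathcal S$, then $\operatorname{val}(x)=U(\tau)\in\mathcal S$.

Barriers must not overlap, so we need a local way of spacing them. We start with a fact about periods of words.

> **(P)** Let $v$ have length at least $2k-1$ and a period $\pi<k$. If the last $2k$ letters of $va$ have a period $\pi'<k$, then $va$ has period $\pi$.

Indeed, with $e=|v|+1$ we have $a=v_{e-\pi'}=v_{e-\pi'-\pi}=v_{e-\pi}$.

We also use the following consequence of Linial's color reduction [Lin92]. In a graph of maximum degree $d$, properly colored with $c$ colors, a maximal independent set can be computed from the colors in $O(d^2+\log^*c)$ rounds.

**Lemma 4.4.** *For every finite alphabet $\Gamma$, there are $R=O(k^3+k\log^*|\Gamma|)$ and a way of marking positions in the words $w$ over $\Gamma$ such that:*

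1. *whether $i$ is marked depends only on $w[i-R,i+R]$, where positions outside $w$ are read as blanks;*
2. *marks are at least $k$ apart, and each mark is followed by at least $k$ positions;*
3. *if an interval $[i,j]$ of at least $4k$ positions has no mark, then $w[i+k,j-k]$ has a period smaller than $k$.*

*Proof.* Call $i$ a *candidate* if the factor $w[i,i+2k-1]$ exists and has no period smaller than $k$. Join two candidates when their distance is less than $k$. Adjacent candidates have different factors, since otherwise their distance would be a period. So the factors properly color a graph of degree less than $2k$. Mark the maximal independent set computed from this coloring. This gives the first two properties.

In the third, no position of $[i+k,j-k]$ is a candidate, by maximality. So every factor of length $2k$ of $w[i+k,j-k]$ has a period smaller than $k$. By (P), such a period of the first factor extends to the whole word. ∎

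*Proof of Proposition 4.1.* Give each non-root node a symbol from an alphabet $\Gamma$, to be chosen below. Let $w(x)$ be the word read from the root down to $x$. Its length is the depth of $x$. Take $R$ from Lemma 4.4.

A node $x$ of depth $e>R$ is an *anchor* if position $e-R$ of $w(x)$ is marked. This can be computed in $O(R)$ rounds. By the first property of the marking, the same position is then marked in $w(z)$ for every descendant $z$ of $x$, and conversely. Hence anchors on a common vertical path are at least $k$ apart.

Place a barrier at every anchor. A node is *covered* if it lies below an anchor, at a distance between $1$ and $k-1$. The nodes frozen so far are all covered, and no anchor is covered.

Let $L=R+3k$. A node is *exposed* if it is the middle of a vertical path with $2L+1$ nodes and no anchor.

**Claim 4.5.** *If $x$ is exposed, then the last $2k$ letters of $w(x)$ have a period smaller than $k$.*

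*Proof.* Let $e\geq L$ be the depth of $x$, and let $z$ be the last node of the path. A mark of $w(z)$ in $[e-3k+1,e+k]$ would give an anchor on the path. So this interval has no mark, and the third property of the marking applies. ∎

**The first algorithm.** Use the identifiers as symbols, so that $R=O(\log^*n)$. By Claim 4.5 no node is exposed. Hence every vertical path with $2L+1+h$ nodes contains a frozen node.

By induction from the leaves, every uncovered node has its value in $\mathcal S$. At an anchor this follows from (B), because the nodes at distance $k$ below it are uncovered. At any other uncovered node it follows from closure, because its children are uncovered. Lemma 4.2 now gives an $O(\log^*n)$-round algorithm.

**The second algorithm.** Assume that $\mathcal S$ stutters. As the symbol of a node, use its position among its siblings. Now $R$ is constant, but there may be exposed nodes. We show that they form paths, and that everything hanging from these paths can be evaluated locally.

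**Claim 4.6.** *A node has at most one exposed child.*

*Proof.* Suppose that the $i$-th and $j$-th children of $x$ are exposed. Let $v$ consist of the last $2k-1$ letters of $w(x)$. By Claim 4.5, both $vi$ and $vj$ have a period smaller than $k$. By (P), such a period of $vi$ is also a period of $vj$. So $i=j$. ∎

The exposed nodes therefore split into disjoint maximal vertical paths, which we call *spines*.

Let $y$ be an unexposed child of an exposed node. None of the $L$ nodes above $y$ is an anchor. As $y$ is not exposed, every vertical path with $L+1$ nodes starting at $y$ contains an anchor. Consider the part of $t|_y$ that lies strictly above the first anchors. It has depth less than $L$, and it contains no covered node. It contains no exposed node either, since such a node would give a long anchor-free path from $y$.

Evaluate this part with each first anchor, of $k$-type $\tau$, replaced by the constant $U(\tau)$. Call the result $\sigma(y)$. It belongs to $\mathcal S$ and can be computed in $O(L)$ rounds.

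Now let $x_1,\dots,x_s$ be a spine. For $i<s$, let $c_i$ be the context of depth one that has the letter of $x_i$, a port in place of $x_{i+1}$, and the constant $\sigma(y)$ in place of every other child $y$. Apply Lemma 4.4 a second time, to the word $c=c_1\cdots c_{s-1}$ over the finite alphabet of such contexts. Let $R'$ be the resulting radius. We freeze nodes of the spine in two ways.

*At marks.* If $i$ is marked, then $c_i\cdots c_{i+k-1}$ is a $k$-pattern. Freeze $x_{i+h}$ with the state that Lemma 4.3 gives to it. The states that the lemma gives to constants are ignored, which can only enlarge the value at $x_i$.

*Between marks.* For each maximal unmarked interval $[i,j]$ of at least $4k$ positions, consider the word $v=c[i+k,j-k]$. Let $\pi<k$ be its least period, and let $u$ be its lexicographically least factor of length $\pi$. Successive occurrences of $u$ in $v$ are exactly $\pi$ apart. Otherwise $u$ would equal a nontrivial rotation of itself, so it would be a proper power and $\pi$ would not be least.

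View $u$ as a context, and let $p_u$ be a state given by the stutter condition, fixed once for each $u$. For every occurrence of $u^{2m}$ in $v$, freeze the node at which the $(m+1)$-st copy of $u$ begins, with the state $p_u$. By (P) and its mirror image, every factor of $v$ of length $2k$ has least period $\pi$, and so determines $u$. This step therefore takes $O(mk)$ rounds once the marks are known.

**Claim 4.7.** *Let $x$ be an uncovered node that is either unexposed or the first node of a spine. Then $\operatorname{val}(x)\in\mathcal S$. If $x$ is an anchor of $k$-type $\tau$, then $\operatorname{val}(x)=U(\tau)$.*

*Proof.* We use induction from the leaves. If $x$ is an anchor, no node at distance at most $k$ below it is exposed, and (B) applies. If $x$ is neither an anchor nor exposed, then it is not frozen. Its children satisfy the hypothesis of the claim, and closure applies.

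Let $x=x_1$ be the first node of a spine. The induction hypothesis for anchors gives $\operatorname{val}(y)=\sigma(y)$ for every unexposed child $y$ of a node of the spine. The node $x_s$ is not frozen, so its value is in $\mathcal S$.

We now move up the spine. The factors of length $k$ that start at marks, and the words $v$, occupy pairwise disjoint intervals of $c$. It is enough to check that each of them, and each remaining letter, turns a value $S\in\mathcal S$ at its bottom into a value in $\mathcal S$ at its top.

Where nothing is frozen, this is closure. For a factor that starts at a mark, it is Lemma 4.3. In a word $v$, the frozen nodes are separated by single copies of $u$, and there are $m$ further copies on each side. Let $S'\in\mathcal S$ be the value below the last of these copies. The lowest frozen node has value $\{p_u\}$, because $p_u\in u^m(S')$. So do the others, because $p_u\in u(p_u)$. The node $m$ copies above the highest frozen node then has value $u^m(p_u)\in\mathcal S$, and closure handles the rest of $v$. ∎

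In particular, the value of the root is in $\mathcal S$. It remains to bound the length of a vertical path without frozen nodes.

Such a path has no anchor outside its last $h$ nodes. After removing at most $2L+h+1$ nodes at its ends, it is therefore an interval of positions in the word of a spine. This interval has no mark outside its last $h$ positions. Finally, an unmarked interval of $(2m+4)k$ positions contains an occurrence of $u^{2m}$ inside the corresponding word $v$, and hence a frozen node. So the path has $O(L+mk)$ nodes.

Lemma 4.2 gives an algorithm with $O(R+R'+mk)$ rounds. We may identify letters that have the same rank and the same transitions. For fixed $\Delta$, both alphabets used in Lemma 4.4 then have size $2^{m^{O(1)}}$. The number of rounds is thus $k^{O(1)}=2^{O(m^2)}$. ∎

*Proof of Corollary 2.2.* Solvability is universality of the automaton $\Pi$, which is decidable.

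For solvable LCL problems with inputs on unrooted trees of bounded degree, we use two known results. The complexity is one of $O(1)$, $\Theta(\log^*n)$, $\Theta(\log n)$ and $\Theta(n^{1/j})$ [GRB22, Corollary 1.2]. One can decide whether it is $O(\log n)$, and otherwise compute $j$ [CP19, Cha20].

To apply them, we turn $\Pi$ into a problem $\Pi'$ on unrooted trees. The input gives a letter to each node, and a number in $\{0,\dots,\Delta\}$ to each end of each edge. A node whose letter has rank $d$ is *sound* if:

- its edge ends are numbered $1,\dots,d$, with possibly one more numbered $0$, which leads to its parent;
- each of its edges has exactly one end numbered $0$.

Every sound node must output a transition for its letter. Adjacent sound nodes must agree on the state of the child. A sound node without a parent must have its state in $F$.

Rooted trees are instances of $\Pi'$. Conversely, each component of sound nodes, completed with leaves, is a rooted tree with at most $n$ nodes. The padding argument of Lemma 3.2 lets us run on it the algorithm for $\Pi$ with size parameter $n+O(1)$, at a constant-factor cost. So $\Pi$ and $\Pi'$ have the same complexity. The cited results handle the polynomial classes, and Theorem 2.1 separates the other three. ∎

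## 5. Regular trees

A problem is *regular without inputs* if it has one letter $a$ of rank $\Delta$ and one letter of rank $0$, the root and the leaves are unconstrained, and the transitions do not depend on the order of the children. This is the setting of [BBC+23].

**Theorem 5.1.** *For regular problems without inputs, solvability in $O(1)$ rounds and solvability in $O(\log^*n)$ rounds are NP-complete. Both are NP-hard already for $\Delta=3$.*

The upper bound holds because a single set can replace the family. For $M\subseteq Q$, let $E_0$ be the diagonal of $M$, and let $E_{j+1}=a^{(2)}(E_j,\dots,E_j)$. Thus $E_j$ consists of the pairs of root states of two runs on the complete tree of depth $j$ that have the same leaf states, all in $M$. Let $c$ be the context $X\mapsto a(X,M,\dots,M)$.

**Proposition 5.2.** *A regular problem without inputs is solvable in $O(\log^*n)$ rounds if and only if there is a nonempty $M\subseteq Q$ such that*

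$$a(M,\dots,M)=M\qquad\text{and}\qquad E_{m^2}=M\times M.\tag{2}$$

*It is solvable in $O(1)$ rounds if and only if some such $M$ contains a state $p$ with $p\in c(p)$ and $M\subseteq c^m(p)$.*

*Proof.* When $a(M,\dots,M)=M$, the relations $E_j$ increase inside $M\times M$. They are therefore constant from $j=m^2$ on.

Suppose that $M$ satisfies (2), and let $\mathcal S$ be the family of its supersets. Every set $\tau(\bar S)$ contains $M$, which gives closure and anticipation. By induction, $E(\tau,\bar S)\supseteq E_j$ for every $j$-pattern $\tau$, which gives merging. Moreover $C(X)\supseteq c^j(X)$ for every context $C$ whose port has depth $j$. So a state $p$ as in the statement witnesses stuttering for all contexts. Proposition 4.1 gives the algorithms.

Conversely, let $\mathcal S$ be tame. Let $\tau_j$ be the complete $j$-pattern, which has $\Delta^j$ ports. By closure, the sets $\operatorname{core}(\tau_j)$ increase with $j$. Choose $j\geq\kappa$ with $\operatorname{core}(\tau_j)=\operatorname{core}(\tau_{j+1})$, and call this set $M$. By anticipation, $M\in\mathcal S$.

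We have $a(M,\dots,M)\subseteq\operatorname{core}(\tau_{j+1})=M$. It follows that

$$M\subseteq\tau_j(M,\dots,M)\subseteq a(M,\dots,M),$$

so equality holds. By merging, $S\times S\subseteq E_j$ for some $S\in\mathcal S$. Since $M\subseteq\tau_j(S,\dots,S)$, we get $M\times M\subseteq E_{2j}$. This proves (2).

If $\mathcal S$ stutters, take a witness $p$ for the context $c$. Then $p\in c^m(M)=M$, and $S=c^m(p)$ belongs to $\mathcal S$. Using (1),

$$M\subseteq\tau_j(S,M,\dots,M)=c^{j+m}(p)\subseteq c^m(p).$$

Proposition 3.1 completes the proof. ∎

*Proof of Theorem 5.1.* Once $M$ is guessed, the conditions of Proposition 5.2 can be checked in polynomial time. This remains true when transitions are listed as multisets, since comparing two of them is a bipartite matching problem.

For hardness, take a 3-CNF formula with at most $N$ variables and at most $N$ clauses, where each clause has three distinct variables. Let $e=\lceil\log_{3/2}N\rceil$.

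We define a set of variables $V_w$ for each word $w\in\{0,1,2\}^{\leq e}$. The set $V_\varepsilon$ contains all variables. Split $V_w$ into three parts whose sizes differ by at most one, and obtain $V_{wi}$ by removing part $i$. Each variable of $V_w$ then belongs to two of the three sets $V_{wi}$. Also

$$|V_{wi}|-2\leq\tfrac23\,(|V_w|-2),$$

so $|V_w|\leq2$ when $|w|=e$. Assign a clause $C_w$ to each word of length $e$, so that every clause is used.

Let $P$ and $P'$ range over consistent sets of at most three literals. There is a *resting* state $[P]$ for every $P$, and a state $(P,w)$ whenever the variables of $P$ lie in $V_w$. Both are said to *carry* the literals of $P$. The allowed children are as follows.

- If $|w|<e$, then $(P,w)$ has the children $(P_i,wi)$ for $i=0,1,2$, where $P_i$ is the restriction of $P$ to $V_{wi}$.
- If $|w|=e$, then $(P,w)$ may have three children $[P']$, for any $P'\supseteq P$ that contains a literal of $C_w$.
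- The state $[P]$ may have the same children as $(P,\varepsilon)$, or the children $[P],[P],(P,\varepsilon)$.

This problem has polynomial size. In every transition, each literal carried by the parent is carried by at least two of the three children.

Suppose that $M$ satisfies (2). If the roots of two runs carry opposite literals, then the two runs also carry opposite literals at some child, and hence at some leaf. Such a pair of states belongs to no $E_j$. So the literals carried by the states of $M$ are consistent.

Every state of $M$ has a transition inside $M$. Following such transitions, we find a resting state in $M$, then a state $(P,w)$ for every $w$, and then a literal of every clause. The formula is therefore satisfiable.

Conversely, let $\alpha$ be a satisfying assignment. Let $M$ consist of the states whose literals are all true under $\alpha$. For $|w|=e$, let $P_w$ consist of the true literals on $V_w$ and one true literal of $C_w$. Choosing $P'=P_w$ shows that every state of $M$ has a transition inside $M$. Since literals pass to children, we get $a(M,M,M)=M$.

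Every resting state of $M$ has a run of depth $e+1$ in which each leaf $wi$ has the state $[P_w]$. Call these runs *standard*. By first using the transition with children $[P],[P],(P,\varepsilon)$, it also has a run of depth $e+2$ whose leaves are resting states of $M$.

Every state of $M$ has a run of some depth with such leaves, and $e+1$ and $e+2$ are coprime. So for large $j$, all states of $M$ have runs of depth exactly $j$ with such leaves. Appending standard runs makes their leaf states identical, which proves (2).

Finally, any state $p=[P_w]$ occurs among these leaves, and $p\in c(p)$. By (1), $M\subseteq c^m(p)$. Thus the problem is solvable in $O(1)$ rounds if the formula is satisfiable, and it is not solvable in $O(\log^*n)$ rounds otherwise. ∎

## 6. Paths are already hard

We complete the proof of Theorem 2.1. With inputs, a fast algorithm can be made to commit to an answer on each of exponentially many periodic words.

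**Proposition 6.1.** *For $\Delta=1$, it is NEXPTIME-hard to distinguish the problems solvable in $O(1)$ rounds from those not solvable in $O(\log^*n)$ rounds.*

*Proof.* We reduce from the following NEXPTIME-complete problem (see [Pap94, Chapter 20]). The input is a set of tiles with horizontal and vertical compatibility relations, a tile $\theta_0$, and a number $e$ in unary. The question is whether the $2^e\times2^e$ square has a tiling with $\theta_0$ at the origin.

Write the points of the square as *addresses* in $\{0,1\}^\ell$, where $\ell=2e$. For addresses $u,v$ and tiles $\theta,\theta'$, call $(u,\theta,v,\theta')$ *consistent* if:

- $u=v$ implies $\theta=\theta'$;
- $u=0^\ell$ implies $\theta=\theta_0$;
- if $v$ is the right neighbor of $u$, then $\theta$ and $\theta'$ are horizontally compatible;
- if $v$ is the upper neighbor of $u$, then $\theta$ and $\theta'$ are vertically compatible.

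A map $f$ is a tiling exactly when all quadruples $(u,f(u),v,f(v))$ are consistent.

The negation of each of the four premises has a DNF of polynomial size in the bits of $u$ and $v$. For a failed increment, a disjunct either states that there is an overflow, or specifies where the carry stops and one wrong bit. A conjunction of at most four such formulas again has a DNF of polynomial size.

Hence the consistent quadruples form a union of polynomially many sets $K\times\{\theta\}\times K'\times\{\theta'\}$, where $K$ and $K'$ are *cubes*, that is, sets defined by fixing some bits. Call these products *links*. Each link has a left cube and tile, and a right cube and tile.

Our problem has unary letters $0,1,\#$ and one leaf letter. Its states are an idle state and the triples $(\gamma,\gamma',i)$ with $0\leq i\leq\ell$, where $\gamma$ and $\gamma'$ are links and the right tile of $\gamma$ is the left tile of $\gamma'$. We call this tile the tile of the state, and $i$ its counter. All states are allowed at the leaf, and $F=Q$. A non-leaf node must satisfy the following constraints.

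- It has counter $0$ if and only if its letter is $\#$.
- If its state is $(\gamma,\gamma',i)$ with $i\geq1$, then its bit is allowed in position $i$ by the right cube of $\gamma$ and by the left cube of $\gamma'$.
- If its state is $(\gamma,\gamma',i)$ with $i<\ell$, then its child has the state $(\gamma,\gamma',i+1)$ or has counter $0$.
- If its state is $(\gamma,\gamma',\ell)$, then its child is idle or has a state $(\gamma',\gamma'',0)$.
- If it is idle, then its child is idle or has counter $0$.

In any run, a factor $\#u\#v$ with $u,v\in\{0,1\}^\ell$ therefore receives tiles $\theta,\theta'$ such that $(u,\theta,v,\theta')$ is consistent.

Suppose that a tiling $f$ exists. Each $\#$ takes as its address the block of bits that follows it, truncated or padded with zeros to length $\ell$. Two symbols $\#$ separated by exactly $\ell$ bits, with addresses $u$ and $v$, share the first link that contains $(u,f(u),v,f(v))$. On a side where a $\#$ has no such neighbor, it uses the first link that contains $(u,f(u),u,f(u))$. The nodes at distance at most $\ell$ below the nearest $\#$ copy its links and count, and the remaining nodes are idle. This solves the problem in $O(\ell)$ rounds.

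Suppose that the problem is solvable in $O(\log^*n)$ rounds, and take a rule from Lemma 3.2. In a path $(\#u)^j$, all symbols $\#$ receive the same tile. Any two properly named views of a $\#$ far inside such a path can be placed far apart in one properly named path of the same form. So, for large $j$, this tile depends only on $u$. Call it $f(u)$.

On $(\#u)^j(\#v)^j$, the rule must give the tile $f(u)$ to the whole first half, and $f(v)$ to the whole second half. Hence $(u,f(u),v,f(v))$ is consistent for all $u$ and $v$, and $f$ is a tiling. ∎

## 7. Discussion

The deterministic complexity of LCL problems on rooted trees is computable, and its two lowest classes are characterized by tame families.

**Synthesis.** The proof is constructive. From a tame family it produces a distributed algorithm. In the constant-time case, this algorithm uses neither identifiers nor the value of $n$ once the children are ordered.

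**The role of the root.** In a rooted tree, the word of child positions leading to a node breaks symmetry except where it is periodic. By Claim 4.6, what remains is a set of disjoint paths, and on paths a condition on single repeated contexts is enough. Unrooted trees offer no such word, and by [Und26] no decidable criterion for constant time can exist for them.

**Open problem.** The reduction of Section 5 uses the fact that two majorities among three children intersect. It does not apply to two unordered children. For binary regular trees without inputs, both questions are in NP, and we do not know whether they can be decided in polynomial time.
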